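\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Nodal solutions by the intermediate value theorem]{A short proof of the existence of sign changing solutions with compact support for an equation with a $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dolbeault, Garc\'ia-Huidobro and Man\'asevich on compactly supported radial solutions of $\Delta_pu+f(u)=0$ with any given number of nodes. We count the nodes by a weighted total variation of the solution. This real number depends continuously on the shooting parameter, and equals $k+\frac12$ exactly when the solution reaches a double zero after $k$ nodes. The result then follows from the intermediate value theorem.
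\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

This paper is about radial solutions of
\[
\Delta_pu+f(u)=0\quad\text{in }\R^N\,,\qquad N>p>1\,,
\]
which change sign and have compact support. In the variable $r=|x|$, a radial solution with central value $\lambda$ solves
\begin{equation}\label{ivp}
\big(r^{N-1}\phi_p(u')\big)'+r^{N-1}f(u)=0\,,\qquad u(0)=\lambda\,,\quad u'(0)=0\,,
\end{equation}
where $\phi_p(s)=|s|^{p-2}s$ and $\phi_p(0)=0$. Solutions are classical: $u\in C^1([0,\infty))$ and $\phi_p(u')\in C^1((0,\infty))$. With $F(s)=\int_0^sf$ and $p^*=Np/(N-p)$, the hypotheses of Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{DGM} read as follows.
\begin{itemize}
\item[(H1)] $f\in C(\R)$, $f(0)=0$, and $f$ is locally Lipschitz away from $0$.
\item[(H2)] $f$ decreases strictly between a local maximum point $b<0$ and a local minimum point $a>0$.
\item[(H3)] $|F|^{-1/p}$ is integrable near $0$, and $|F(x_0)-F|^{-1/p}$ is integrable near each local maximum point $x_0\ne0$ of $F$.
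\item[(H4)] $F$ is negative at every nonzero root of $f$.
\item[(H5)] $f$ is nondecreasing for large values of its argument, and $f(s)/\phi_p(s)\to\infty$ as $|s|\to\infty$.
\item[(H6)] $\liminf_{|s|\to\infty}\frac{F(\theta s)}{s\,f(s)}>\frac1{p^*}$ for some $\theta\in(0,1)$.
\end{itemize}
Apart from (H1), we only use three consequences of these hypotheses.
\begin{itemize}
\item[(F1)] There are $B<0<A$ such that $F(B)=F(A)=0$, $F<0$ on $(B,A)\setminus\{0\}$, and $s\,f(s)>0$ for $s\notin(B,A)$. Moreover $F(s)\to\infty$ as $|s|\to\infty$.
\item[(F2)] $T:=\int_B^A|F(s)|^{-1/p}\,ds$ is finite.
\item[(F3)] There are $q\in(0,p^*)$ and $s_0>\max\{A,|B|\}$ such that $s\,f(s)\le q\,F(s)$ for $|s|\ge s_0$.
\end{itemize}
Indeed, $F$ is negative in a punctured neighbourhood of $0$ by (H2), and tends to $\infty$ by (H5). Let $A$ be its first positive zero. Then $f(A)\ge0$, so $f(A)>0$ by (H4). A first root of $f$ beyond $A$ would have $F>0$, which (H4) excludes. The same argument on the negative axis completes (F1). Since $A$ and $B$ are simple zeros of $F$ and $p>1$, (F2) follows from (H3). Finally, (H6) gives $q\in(0,p^*)$ with $s\,f(s)\le q\,F(\theta s)\le q\,F(s)$ for large $|s|$.

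Our aim is a simpler proof of \cite[Theorem 5.1]{DGM}, which is Theorem~\ref{Main} below. In Section~\ref{Sec:Properties} we show that a solution with positive, bounded energy crosses the interval $(B,A)$ at a definite rate. In Section~\ref{Sec:Count} we introduce a continuous function $\Theta(\lambda)$ which counts the crossings, including the fraction of a crossing made just before the energy vanishes. In Section~\ref{Sec:Existence} we check that $\Theta(\lambda)\to\infty$ and obtain the solution with $k$ nodes by solving $\Theta(\lambda)=k+\frac12$. Section~\ref{Sec:Qualitative} records some by-products, and the Appendix deals with the initial value problem. Only textbook theorems are used without proof.

\medskip
For $p=2$, solutions with a given number of nodes were found by Jones and K\"upper \cite{JK} with dynamical systems methods, and by McLeod, Troy and Weissler \cite{MTW} by shooting; a case with compact support is treated in \cite{BDO}. For the $p$-Laplace operator, the works closest to ours are \cite{DGM}, the paper of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY}, and \cite{CDGM}, which simplifies parts of both. The last two also cover solutions without compact support, and \cite{CDGM} allows weights. We do not consider these extensions.

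The usual shooting scheme, from \cite{MTW} to the recent paper \cite{Ba}, works with the integer number of zeros, which is discontinuous precisely at the solutions one is looking for. One has to prove that this number jumps by at most one, and then run an induction on sets of initial data; see \cite[Lemma 5.5 and Proposition 5.6]{DGM}. The new point here is that both steps can be replaced by the continuity of $\Theta$, which is an application of dominated convergence. We also dispense with the generalized polar coordinates, the rotation lemma and the asymptotic Hamiltonian system of \cite{DGM,CDGM}, and with the compact support principle.

The supporting estimates are short forms of known arguments. The bounds on travel times and the use of the harmonic series in Section~\ref{Sec:Properties} come from the proof of \cite[Proposition 3.2]{DGM}. The Pohozaev argument of Lemma~\ref{Poho} goes back to Castro and Kurepa \cite{CK}; see \cite{GMZ,GST,CGY} for quasilinear versions, and \cite{CGY} for condition (F3). The idea of counting zeros at bounded energy, without superlinearity, is due to \cite{CDGM}, and the monotone quantity in Lemma~\ref{Many} appears in the proof of \cite[Proposition 6.1]{DGM}. The Appendix follows the case distinction of \cite[Section 2]{CGY}. The integral defining $\Theta$ is a smoothed form of Kac's formula for the number of zeros of a function \cite{Kac}, and it plays the part of a winding number, as in \cite{JK}. We have not found it used as a shooting function.

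\medskip
We write $p'=p/(p-1)$, $v=\phi_p(u')$ and $\bar F=-\min F>0$. A \emph{double zero} of $u$ is a point where $u=u'=0$, and a \emph{node} is a zero interior to the support at which $u$ changes sign. The letters $c$ and $C$ denote positive constants which depend only on $N$, $p$ and $f$. Conditions (H1) and (F1)--(F3) are in force throughout.

\section{Properties of the solutions}\label{Sec:Properties}

Let $u$ solve \eqref{ivp} with $\lambda\ge A$. Integrating the equation gives
\begin{equation}\label{int}
u'=\phi_{p'}(v)\,,\qquad v(r)=-\int_0^r(t/r)^{N-1}f(u(t))\,dt\,.
\end{equation}
The energy $E=|u'|^p/p'+F(u)=|v|^{p'}/p'+F(u)$ satisfies
\begin{equation}\label{dE}
E(0)=F(\lambda)\,,\qquad E'=-\frac{N-1}r\,|u'|^p\le0\,.
\end{equation}
Consequently, if $E(t)\le M$, then
\begin{equation}\label{bounds}
F(u)\le M\quad\text{and}\quad|u'|^p=|v|^{p'}\le p'\,(M+\bar F)\quad\text{on }[t,\infty)\,,
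\end{equation}
and by (F1) the first inequality bounds $u$. Set
\[
R=R(\lambda):=\inf\{r\ge0:E(r)\le0\}\in[0,\infty]\,,
\]
so that $E>0$ exactly on $[0,R)$, and $R(A)=0$. By Proposition~\ref{Cauchy}, a solution exists on $[0,\infty)$, and both $R$ and the values of $u$ up to $R$ are determined by $\lambda$. We write $u_\lambda$ for any such solution.

We call \emph{passage} a connected component of the open set
\[
\{r\in(0,R):B<u(r)<A\}\,.
\]
On a passage $E>0\ge F(u)$, hence $|u'|^p>|F(u)|$. Thus $u'$ does not vanish on a passage $I$, and the length of $I$ satisfies
\begin{equation}\label{time}
|I|\le\int_I\frac{|u'|}{|F(u)|^{1/p}}\,dr\le T\,.
\end{equation}
Since $u(0)\ge A$, every passage starts with $u=A$ or $u=B$. We call it a \emph{crossing} if $u$ maps it onto $(B,A)$. As $u$ is strictly monotone on each passage, any passage which does not end at $R$ is a crossing.

\begin{lemma}\label{Crossing}
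For every $M>0$ there is $L=L(M)>0$, independent of $\lambda$, such that each interval $[t,t+L]\subset[0,R)$ with $E(t)\le M$ contains a crossing.
\end{lemma}

\begin{proof}
By \eqref{bounds}, $|v|\le V:=(p'(M+\bar F))^{1/p'}$ on $[t,\infty)$. By (F1),
\[
m:=\min\{|f(s)|:s\notin(B,A)\,,\ F(s)\le M\}>0\,.
\]
Suppose that $u\notin(B,A)$ on $[r_1,r_2]$, where $t\le r_1<r_2$. Then $f(u)$ has constant sign there, and the equation yields
\[
2\,V\,r_2^{N-1}\ge\Big|\int_{r_1}^{r_2}r^{N-1}f(u)\,dr\Big|\ge\frac mN\,(r_2^N-r_1^N)\ge\frac mN\,r_2^{N-1}(r_2-r_1)\,.
\]
So $r_2-r_1\le2NV/m$. With $L=2T+3NV/m$, the interval $[t+T,t+L-T]$ therefore meets a passage. By \eqref{time} this passage lies in $[t,t+L]$. It does not end at $R$, so it is a crossing.
\end{proof}

\begin{coro}\label{Finite}
$R(\lambda)$ is finite, and bounded on bounded subsets of $[A,\infty)$.
\end{coro}

\begin{proof}
Let $M>0$, $F(\lambda)\le M$ and $L=L(M)$, and let $n$ be a positive integer with $nL<R$. For $1\le j\le n$, the interval $[(j-1)L,jL]$ contains a crossing, so by H\"older's inequality the integral of $|u'|^p$ over it is at least $(A-B)^pL^{1-p}$. By \eqref{dE},
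\[
M\ge E(0)-E(nL)\ge(N-1)\Big(\frac{A-B}L\Big)^p\sum_{j=1}^n\frac1j\,.
\]
This bounds $n$, and hence $R$, in terms of $M$.
\end{proof}

\section{A continuous count of the nodes}\label{Sec:Count}

Fix a continuous function $g$ on $\R$, positive on $(B,A)$ and zero elsewhere, such that
\[
\int_B^0g(s)\,ds=\int_0^Ag(s)\,ds=\frac12\,.
\]
For $\lambda\ge A$ we define
\[
\Theta(\lambda):=\int_0^{R(\lambda)}g(u_\lambda)\,|u_\lambda'|\,dr\,.
\]
This number is finite by Corollary~\ref{Finite}, and $\Theta(A)=0$.

\begin{lemma}\label{Count}
Write $\Theta(\lambda)=k+\tau$ with $k$ an integer and $0\le\tau<1$. Then $u_\lambda$ has exactly $k$ crossings. Its zeros in $[0,R)$ are simple, and their number is $k$ if $\tau\le\frac12$ and $k+1$ if $\tau>\frac12$. Moreover, $R$ is a double zero if and only if $\tau=\frac12$.
\end{lemma}

\begin{proof}
Let $u=u_\lambda$. The zeros of $u$ in $[0,R)$ lie in passages, so they are simple. Only the passages contribute to $\Theta$, and a passage $I$ contributes $\int_{u(I)}g$. Each crossing thus contributes $1$ and contains exactly one zero.

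There is at most one other passage. It exists if and only if $u(R)\in(B,A)$, and along it $u$ moves monotonically from $A$ or $B$ to $u(R)$. Its contribution lies in $(0,1)$, and so equals $\tau$. It is less than, equal to, or greater than $\frac12$ according as $u$ stops before $0$, at $0$, or beyond $0$. If there is no such passage, then $\tau=0$ and $u(R)\ne0$. Finally, $u(R)=0$ implies $u'(R)=0$, because $E(R)=0$.
\end{proof}

\begin{prop}\label{Continuity}
The function $\Theta$ is continuous on $[A,\infty)$.
\end{prop}

\begin{proof}
Let $\lambda_n\to\lambda$, and let $u_n=u_{\lambda_n}$ have energy $E_n$. It suffices to show that $\Theta(\lambda_n)\to\Theta(\lambda)$ along a subsequence. By \eqref{bounds}, $u_n$ and $u_n'$ are uniformly bounded. By Ascoli's theorem we may assume that $u_n\to u$ locally uniformly. Then \eqref{int} shows that $u_n'\to u'$ locally uniformly and that $u$ solves \eqref{ivp} with $u(0)=\lambda$. Let $E$ be its energy. By Corollary~\ref{Finite}, $R(\lambda)$ and all the $R(\lambda_n)$ are less than some number $K$. Hence
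\[
\Theta(\lambda_n)=\int_0^K\mathbf 1_{\{E_n>0\}}\,g(u_n)\,|u_n'|\,dr\,,\qquad
\Theta(\lambda)=\int_0^K\mathbf 1_{\{E>0\}}\,g(u)\,|u'|\,dr\,.
\]
The integrands are uniformly bounded. They converge at each point where $E\ne0$, since the indicator functions do. They also converge at each point where $u'=0$, since then $u_n'\to0$. The set $\{E=0\}$ is an interval, possibly empty or reduced to a point, and $u'=0$ in its interior by \eqref{dE}. So the integrands converge at all but at most two points, and dominated convergence applies.
\end{proof}

Note that this argument does not require uniqueness beyond $R(\lambda)$, which may fail at a double zero.

\section{Existence result}\label{Sec:Existence}

\begin{thm}\label{Main}
Let $N>p>1$. Assume {\rm(H1)--(H6)} or, more generally, {\rm(H1)} and {\rm(F1)--(F3)}. Then there is a strictly increasing, unbounded sequence $(\lambda_k)_{k\ge0}$ such that, for each $k$, problem \eqref{ivp} with $\lambda=\lambda_k$ has a solution with compact support and exactly $k$ nodes.
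\end{thm}

What remains to be shown is that $\Theta(\lambda)\to\infty$ as $\lambda\to\infty$. This is the content of the next two lemmas.

\begin{lemma}\label{Poho}
For all $\lambda\ge A$, we have $\lambda^{1-q/p^*}\le C\,(1+R(\lambda))$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge2s_0$. From \eqref{dE} and $(r^{N-1}u\,v)'=r^{N-1}(|u'|^p-u\,f(u))$ we get the Pohozaev identity
\[
\Big(r^NE+\frac N{p^*}\,r^{N-1}u\,v\Big)'=N\,r^{N-1}\Big(F(u)-\frac{u\,f(u)}{p^*}\Big)\,.
\]
By (F3), $F(s)-s\,f(s)/p^*\ge(1-q/p^*)\,F^+(s)-C$ for all $s\in\R$, where $F^+=\max\{F,0\}$. At $r=R$ we have $E=0$, so $|u\,v|\le C$ by \eqref{bounds} with $M=0$. Integrating over $(0,R)$, we obtain
\begin{equation}\label{upper}
\int_0^Rr^{N-1}F^+(u)\,dr\le C\,(1+R)^N\,.
\end{equation}
Also by (F3), $s^{-q}F(s)$ is nonincreasing on $[s_0,\infty)$, whence
\[
F(\lambda/2)\ge2^{-q}F(\lambda)\quad\text{and}\quad F(\lambda)\le C\,\lambda^q\,.
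\]
By \eqref{bounds}, $|u'|^p\le p'(F(\lambda)+\bar F)\le C\,F(\lambda)$. So $u\ge\lambda/2$ on $[0,\rho]$, with $\rho=c\,\lambda\,F(\lambda)^{-1/p}$. On this interval $E\ge F(u)\ge2^{-q}F(\lambda)>0$. Thus $\rho<R$, and \eqref{upper} gives $F(\lambda)\,\rho^N\le C\,(1+R)^N$. Since $\frac1p-\frac1N=\frac1{p^*}$, this means that $\lambda\,F(\lambda)^{-1/p^*}\le C\,(1+R)$. We conclude using $F(\lambda)\le C\,\lambda^q$.
\end{proof}

\begin{lemma}\label{Many}
For all $\lambda\ge A$, we have $R(\lambda)\le C\,(1+\Theta(\lambda))$.
\end{lemma}

\begin{proof}
We may assume that $R>0$. Let $\alpha=p'(N-1)$. By \eqref{dE},
\[
\big(r^\alpha(E+\bar F)\big)'=\alpha\,r^{\alpha-1}\big(F(u)+\bar F\big)\ge0\,.
\]
As $E(R)=0$, it follows that $E\le2^\alpha\bar F$ on $[R/2,R]$, a bound which does not depend on $\lambda$. With $L=L(2^\alpha\bar F)$, the interval $[R/2,R)$ contains at least $R/(2L)-1$ nonoverlapping closed intervals of length $L$. Each of them contains a crossing by Lemma~\ref{Crossing}, so $\Theta(\lambda)\ge R/(2L)-1$.
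\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The function $\Theta$ is continuous on $[A,\infty)$ and vanishes at $A$. It tends to $\infty$ by Lemmas~\ref{Poho} and~\ref{Many}, since $q<p^*$. By the intermediate value theorem,
\[
\lambda_k:=\min\big\{\lambda\ge A:\Theta(\lambda)=k+\tfrac12\big\}
\]
is well defined and strictly increasing in $k\ge0$. The sequence is unbounded because $\Theta$ is bounded on compact sets. By Lemma~\ref{Count}, $u_{\lambda_k}$ has exactly $k$ zeros in $[0,R(\lambda_k))$, all of them simple, and a double zero at $R(\lambda_k)$. At this last point $v'=-(N-1)\,v/r-f(u)$ vanishes too. The function equal to $u_{\lambda_k}$ on $[0,R(\lambda_k)]$ and to $0$ afterwards is therefore a classical solution of \eqref{ivp}. It has compact support and exactly $k$ nodes.
\end{proof}

\section{Qualitative properties of the solutions}\label{Sec:Qualitative}

The fact that the number of nodes jumps by at most one, which is a step of the proof in \cite{DGM}, is now a consequence. By Lemma~\ref{Count}, $u_\lambda$ has $\lceil\Theta(\lambda)-\frac12\rceil$ zeros in $[0,R(\lambda))$. By Proposition~\ref{Continuity}, this number is locally constant, except possibly at the values of $\lambda$ for which $R(\lambda)$ is a double zero. Near such a value, with $k$ nodes, it can only be $k$ or $k+1$.

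The same lemmas give a priori bounds.

\begin{prop}
Let $u$ be a compactly supported solution of \eqref{ivp} with $\lambda\ge A$ and $k$ nodes. Then its support is $[0,R(\lambda)]$, and
\[
c\,\lambda^{1-q/p^*}\le1+R(\lambda)\le C\,(k+1)\,.
\]
\end{prop}

\begin{proof}
The energy is nonincreasing and vanishes at $R$ and for large $r$, so it vanishes on $[R,\infty)$. By \eqref{dE}, $u$ is constant there, hence zero. Lemma~\ref{Count} shows that the support is $[0,R]$ and that $\Theta(\lambda)=k+\frac12$. Now apply Lemmas~\ref{Poho} and~\ref{Many}.
\end{proof}

\appendix
\section{The initial value problem}

\begin{prop}\label{Cauchy}
For every $\lambda\ge A$, problem \eqref{ivp} has a solution on $[0,\infty)$. Any two solutions coincide as long as the energy of one of them is positive.
\end{prop}

\begin{proof}
We first solve the equation on $[r_0,r_0+\delta]$, where $r_0\ge0$, with data $u(r_0)=u_0\notin(B,A)$ and $u'(r_0)=0$. For $r>r_0$, set
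\[
w(r)=\int_{r_0}^r(t/r)^{N-1}dt\le r-r_0\,,\qquad
\mu_u(r)=\frac1{w(r)}\int_{r_0}^r(t/r)^{N-1}f(u(t))\,dt\,.
\]
As in \eqref{int}, the solutions are the fixed points of
\[
\mathcal Su(r)=u_0-\int_{r_0}^rw(t)^{p'-1}\,\phi_{p'}(\mu_u(t))\,dt\,.
\]
By (H1) and (F1), there is a compact interval $J$ centred at $u_0$ on which $f$ is Lipschitz and does not vanish. If $u$ takes its values in $J$, then $\mu_u$, being an average of $f(u)$, takes its values in the compact interval $f(J)$. This interval does not contain $0$, so $\phi_{p'}$ is Lipschitz on it. Hence, for $u,\tilde u\in C([r_0,r_0+\delta];J)$,
\[
\|\mathcal Su-u_0\|_\infty\le K\,\delta^{p'}\,,\qquad
\|\mathcal Su-\mathcal S\tilde u\|_\infty\le K\,\delta^{p'}\,\|u-\tilde u\|_\infty\,,
\]
with $K$ independent of $\delta$. For all small $\delta$, $\mathcal S$ is a contraction of this space. This gives local existence and uniqueness for such data.

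Taking $r_0=0$ and $u_0=\lambda$, we obtain a solution of \eqref{ivp} near $0$. For $r>0$ the system $u'=\phi_{p'}(v)$, $v'=-(N-1)\,v/r-f(u)$ has a continuous right-hand side, and \eqref{bounds} keeps $(u,v)$ bounded on any interval of existence. By Peano's theorem the solution extends to $[0,\infty)$.

Now let two solutions coincide on $[0,r_0]$, with $r_0\ge0$ and $E(r_0)>0$. It suffices to show that they coincide slightly beyond $r_0$. If $u'(r_0)=0$, then $F(u(r_0))>0$, so $u(r_0)\notin(B,A)$ and the first step applies. If $u'(r_0)\ne0$, then $r_0>0$, and near $r_0$ both pairs $(u,E)$ solve
\[
u'=\pm\big(p'\,(E-F(u))\big)^{1/p}\,,\qquad E'=-\frac{p'\,(N-1)}r\,\big(E-F(u)\big)
\]
with the same sign and the same data at $r_0$. Since $F\in C^1(\R)$, the right-hand side is of class $C^1$ on $\{r>0,\ E>F(u)\}$, and the Cauchy--Lipschitz theorem applies.
\end{proof}

\end{document}
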